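\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\rc}{R\mathcal{C}}
\newcommand{\arr}{\longrightarrow}

\title{\sc A short proof that the category of graphs embeds almost fully
into categories of $R$-objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\"obel and Prze\'zdziecki which
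produces, from one $R$-object with a prescribed endomorphism algebra, a functor
$G$ on the category of graphs such that
$$
  R[\Hom(X,Y)]\cong\Hom_R(GX,GY)
$$
for all graphs $X$ and $Y$. The proof adjoins two vertices to $Y$. It makes no
use of their purity axiom. For $R$-modules, with or without four distinguished
submodules, it shows that no hypothesis is needed beyond the one on the
endomorphism algebra.
\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring. A functor $G$ from graphs to an $R$-linear
category is an {\em almost full embedding} if the $R$-linear extension
\begin{equation}\label{eq-gamma}
  \gamma:R[\Hom(X,Y)]\arr\Hom_R(GX,GY)
\end{equation}
of $f\mapsto Gf$ is bijective for all graphs $X$ and $Y$. Here $R[T]$ is the
free $R$-module on a set $T$. G\"obel and Prze\'zdziecki
\cite[Main Theorem 3.16]{GP} derived the existence of such a functor from a
list of axioms. We prove their theorem, for the same functor, by a shorter
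argument and with one axiom fewer. As in \cite{GP}, maps are written on the
right, so that $fg$ means $f$ followed by $g$. A graph is a set with a binary
relation (loops are allowed), and a map of graphs is a function preserving the
relation.

The functor is first defined on small graphs, where (\ref{eq-gamma}) is
bijective by construction, and is then extended by directed colimits. The
difficulty lies in describing morphisms {\em into} such a colimit. In \cite{GP}
one shows that a morphism $GX\to GY$ with $X$ small factors through $GC$ for a
small $C\subseteq Y$. This is done by following a distinguished element of $GX$
through a series of lemmas \cite[3.9--3.14]{GP} which depend on a purity axiom.
We bypass that series. If the target graph has a vertex adjacent to all
vertices, then it is an {\em inverse} limit of small retracts, and source and
target can be treated together in one passage to the limit. An arbitrary $Y$
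acquires such vertices when we adjoin two of them, and it is recovered as the
common fixed part of the two maps which collapse one new vertex onto the other.

Section~\ref{sec-axioms} recalls the axioms. Section~\ref{sec-proof} contains
the whole proof of Main Theorem~\ref{main} and relies on no outside result. In
Section~\ref{sec-app} we remove a second axiom for categories of modules. The
embeddings for cotorsion-free rings and for modules with four submodules then
follow directly from the known realization theorems.

The interest of embedding graphs comes from their universality: every accessible
category is equivalent to a full subcategory of the category of graphs
\cite{AR}; see also \cite{PT}. Embeddings which are full up to unavoidable
morphisms go back to Trnkov\'a \cite{Tr} and Koubek \cite{Ko} for topological
spaces. For groups they were constructed by Prze\'zdziecki \cite{P0} and by
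Genevois and Paolini \cite{GeP}. The linear version (\ref{eq-gamma}) was first
obtained for abelian groups by Prze\'zdziecki \cite{P}, whose argument is the
one axiomatized in \cite{GP}.

We take from these last two papers the definition of $G$, its behaviour on small
graphs and on inclusions, and Lemma~\ref{lem-limit}, all of which we prove
again. The idea of testing a morphism by mapping its target to a small graph also
occurs there, with a complete graph in place of our retracts
\cite[Lemma 3.12]{GP}. Adjoining a point to absorb the complement of a subset,
and doubling it to exhibit a subobject as an equalizer, are standard devices of
category theory. What is new here is their use in Lemmas~\ref{lem-universal}
and~\ref{lem-two}.

\section{The axioms}\label{sec-axioms}

We fix a commutative ring $R\neq 0$ and a cardinal $\kappa$ of uncountable
cofinality. A graph is {\em small} if it has fewer than $\kappa$ vertices. The
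axioms below are those of \cite[Section 2]{GP}. The first four concern a
category $\rc$.

\begin{itemize}
  \item[A1] The sets $\Hom_R(-,-)$ of morphisms of $\rc$ are $R$-modules, and
    composition is $R$-bilinear.
  \item[A2] $\rc$ is additive and has kernels and cokernels.
  \item[A3] $\rc$ has all direct sums, and therefore all colimits.
  \item[A4] There is a faithful underlying set functor on $\rc$ which
    (i)~preserves directed colimits and (ii)~takes monomorphisms to injections.
\end{itemize}

Let $\Gamma$ be a skeleton of the category of small graphs. Let $A$ be the
$R$-algebra whose basis is formed by a unit element $1$ and the morphisms of
$\Gamma$; the product of two morphisms is their composite if this is defined, and
$0$ otherwise. The other three axioms concern an object $M$ of $\rc$.

\begin{itemize}
  \item[B1] $\Hom_R(M,M)\cong A$ as $R$-algebras. We identify the two.
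  \item[B2] $M$ contains $A$ as an $A$-subobject, and $A\varphi=A\cap M\varphi$
    for every morphism $\varphi$ of $\Gamma$.
  \item[B3] For every monomorphism $\varphi:C\to D$ of $\Gamma$, the restriction
    of $\varphi:M\to M$ to $M\id_C$ is a monomorphism.
\end{itemize}

Axiom B2 is listed only for comparison and will not be used.

\section{The proof of the almost full embedding}\label{sec-proof}

We assume A1--A4 and B1; Axiom B3 enters only in the proof of Main
Theorem~\ref{main}. All subgraphs are induced subgraphs. We write $[X]$ for the
poset of small subgraphs of $X$, and $i_C$ for the inclusion of a subgraph $C$.
As $\kappa$ has uncountable cofinality, $[X]$ is {\em countably directed}: each
of its countable subsets has an upper bound.

\begin{definition}
\begin{itemize}
  \item[(a)] For $C$ in $\Gamma$ the idempotent $\id_C\in A$ splits by A2. Let
    $GC=M\id_C$ be the resulting direct summand of $M$. A map $\varphi:C\to D$ in
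    $\Gamma$ satisfies $\varphi=\id_C\varphi\id_D$, so it restricts to a morphism
    $G\varphi:GC\to GD$. This defines $G$ on $\Gamma$, and hence on the
    equivalent category of all small graphs.
  \item[(b)] For any graph $X$ put $GX=\colim_{C\in[X]}GC$. A map $f:X\to Y$
    restricts to maps $C\to Cf$ of small graphs, and these induce $Gf:GX\to GY$.
    This extends (a), because a small $X$ is the largest element of $[X]$. The
    structure morphisms of the colimit are the $Gi_C$.
\end{itemize}
\end{definition}

For $a\in R[\Hom(X,Y)]$ we write $Ga$ in place of $a\gamma$. By A1 we have
$G(ab)=Ga\,Gb$, so $\gamma$ is natural in $X$ and $Y$.

\begin{remark}\label{rem-small}
For $C,D$ in $\Gamma$, Axiom B1 gives
$$\Hom_R(M\id_C,M\id_D)=\id_CA\id_D=R[\Hom(C,D)].$$
Thus $\gamma$ is bijective whenever both graphs are small.
\end{remark}

The first lemma is due to Prze\'zdziecki \cite{P}; see also
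\cite[Lemma 3.15]{GP}. By $\supp a$ we denote the finite set of basis elements
which occur in $a\in R[T]$.

\begin{lemma}\label{lem-limit}
For an inverse system of sets $T_i$ over a countably directed poset, the
canonical map $R[\lim T_i]\to\lim R[T_i]$ is bijective.
\end{lemma}

\begin{proof}
Finitely many distinct elements of $\lim T_i$ remain distinct in some $T_i$, so
the map is injective. Let $(a_i)\in\lim R[T_i]$. For $k\geq i$ the image of
$\supp a_k$ in $T_i$ contains $\supp a_i$, so $|\supp a_i|$ is nondecreasing in
$i$. It is also bounded, since a sequence of indices along which it tends to
infinity could have no upper bound. Hence it has a constant value $n$ on the
cofinal set of indices above some $i_0$. For $k\geq i\geq i_0$ the map
$T_k\to T_i$ must then restrict to a bijection $\supp a_k\to\supp a_i$, which
necessarily preserves coefficients. These bijections arrange the supports into
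$n$ elements $t_1,\dots,t_n$ of $\lim T_i$, with constant coefficients
$c_1,\dots,c_n$, and $\sum c_mt_m$ is a preimage of $(a_i)$.
\end{proof}

Call a vertex $u$ of a graph {\em universal} if $(u,z)$ and $(z,u)$ are edges
for every vertex $z$, including $z=u$.

\begin{lemma}\label{lem-universal}
If $Z$ has a universal vertex, then $\gamma:R[\Hom(X,Z)]\to\Hom_R(GX,GZ)$ is
bijective for every graph $X$.
\end{lemma}

\begin{proof}
Let $u$ be universal, and let $S$ range over the small subgraphs of $Z$
containing $u$; these are cofinal in $[Z]$. Sending all vertices outside $S$ to
$u$ defines a retraction of graphs $r_S:Z\to S$. With the restrictions of the
$r_S$ as bonding maps, the $S$ form an inverse system, and its limit is $Z$.
Indeed, a compatible family of vertices $(z_S)$ is either constantly $u$, or has
a term $z\neq u$ and then equals $z$ at all larger indices. In both cases it has
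the form $(zr_S)$ with $z\in Z$. Moreover any two vertices of $Z$ lie in a common
$S$, so $z\mapsto(zr_S)$ is injective and reflects edges.

Since $X$ is the colimit of the graphs $C\in[X]$, it follows that
$f\mapsto(i_Cfr_S)$ is a bijection $\Hom(X,Z)\to\lim_{(C,S)}\Hom(C,S)$. The pairs
$(C,S)$ form a countably directed poset. Consider
$$
  R[\Hom(X,Z)]\overset{\gamma}{\arr}\Hom_R(GX,GZ)\overset{\rho}{\arr}
  \lim_{(C,S)}\Hom_R(GC,GS)\cong\lim_{(C,S)}R[\Hom(C,S)],
$$
where $h\rho=(Gi_C\,h\,Gr_S)$ and the isomorphism comes from
Remark~\ref{rem-small}. The composite is the bijection of Lemma~\ref{lem-limit}.
It is therefore enough to show that $\rho$ is injective.

Let $h\rho=h'\rho$ and $x\in GX$. By A4(i), $x$ lies in the image of some $Gi_C$,
and $xh$, $xh'$ lie in the image of some $Gi_S$. That image is fixed pointwise by
$Gr_S\,Gi_S$, so
$$xh=xh\,Gr_S\,Gi_S=xh'\,Gr_S\,Gi_S=xh'.$$
Hence $h=h'$.
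\end{proof}

For a graph $Y$, let $Y^*$ be obtained by adjoining two new universal vertices
$0$ and $1$, and let $j:Y\to Y^*$ be the inclusion. For $e=0,1$ let
$p_e:Y^*\to Y^*$ be the map of graphs which fixes $Y$ and sends both new vertices
to $e$. Note that $jp_0=j=jp_1$.

\begin{lemma}\label{lem-two}
If $g:GX\to GY^*$ satisfies $g\,Gp_0=g=g\,Gp_1$, then $g=Gb\,Gj$ for exactly one
$b\in R[\Hom(X,Y)]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-universal} we have $g=Ga$ for a unique $a\in R[\Hom(X,Y^*)]$,
and $ap_0=a=ap_1$. No map in $\supp ap_0$ takes the value $1$, and no map in
$\supp ap_1$ takes the value $0$. So every map in $\supp a$ takes its values in
$Y$, that is, $a=bj$ for a unique $b\in R[\Hom(X,Y)]$.
\end{proof}

\begin{mtheorem}\label{main}
Let $\rc$ satisfy {\rm A1--A4} and have an object $M$ satisfying {\rm B1} and
{\rm B3}. Then the functor $G$ from graphs to $\rc$ induces natural isomorphisms
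$$
  \gamma:R[\Hom(X,Y)]\overset{\cong}{\arr}\Hom_R(GX,GY)
$$
for all graphs $X$ and $Y$.
\end{mtheorem}

\begin{proof}
The graphs $C^*$ with $C\in[Y]$ are cofinal in $[Y^*]$, so $Gj:GY\to GY^*$ is the
directed colimit of the morphisms $GC\to GC^*$ induced by the inclusions. These
are injective by B3 and A4(ii). By A4(i), $Gj$ is injective, and hence a
monomorphism.

Given $h:GX\to GY$, apply Lemma~\ref{lem-two} to $g=h\,Gj$. There is exactly one
$b$ with $h\,Gj=Gb\,Gj$, that is, with $h=Gb$.
\end{proof}

\section{Applications to categories of modules}\label{sec-app}

An {\em $R_4$-module} is an $R$-module together with four distinguished
submodules, and morphisms of $R_4$-modules map each of these into its
counterpart. Axioms A1--A4 hold for $R$-modules and for $R_4$-modules. In these
two categories B3 can be dispensed with as well, by passing to the image of $Gj$.

\begin{theorem}\label{thm-modules}
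Let $\rc$ be the category of $R$-modules or of $R_4$-modules. If some object of
$\rc$ has endomorphism algebra $A$, then the category of graphs embeds almost
fully into $\rc$.
\end{theorem}

\begin{proof}
The construction $Y\mapsto Y^*$ is a functor and $j$ is natural in $Y$. Let $HY$
be the image of $Gj$; in the case of $R_4$-modules, distinguish in it the images
of the four submodules of $GY$. Then $H$ is a functor, and $Gj=q_Ym_Y$ with a
natural surjection $q_Y:GY\to HY$ and a natural injection $m_Y:HY\to GY^*$. From
$jp_e=j$ we get $m_Y\,Gp_e=m_Y$ for $e=0,1$.

Given $h:HX\to HY$, we may thus apply Lemma~\ref{lem-two}, which does not depend
on B3, to $q_Xhm_Y$. There is exactly one $b\in R[\Hom(X,Y)]$ with
$$q_X\,h\,m_Y=Gb\,Gj=q_X\,(Hb)\,m_Y,$$
and this equation is equivalent to $h=Hb$.
\end{proof}

We combine this with two published realization theorems, taking
$\kappa=\aleph_1$. The resulting embeddings are those asserted in
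\cite[Corollaries 3.17 and 4.14]{GP}. No information on how the realizing modules
are constructed is now required.

\subsection{Cotorsion-free rings}

Let $\mathbb{S}\subseteq R$ be a countable multiplicatively closed set of
non-zero-divisors with $1\in\mathbb{S}$ and $\bigcap_{s\in\mathbb{S}}Rs=0$, and
let $\widehat R$ be the completion of $R$ in the topology given by the ideals
$Rs$. An $R$-module $N$ is {\em cotorsion-free} if every $s\in\mathbb{S}$ acts
injectively on $N$, $\bigcap_{s\in\mathbb{S}}Ns=0$ and $\Hom_R(\widehat R,N)=0$.

\begin{theorem}[Corner and G\"obel \cite{CG}; see also \cite{GT}]\label{thm-cg}
Every $R$-algebra which is cotorsion-free as an $R$-module is isomorphic to the
endomorphism algebra of an $R$-module.
\end{theorem}

If $R$ is cotorsion-free, then so is the free $R$-module $A$. Theorems
\ref{thm-modules} and~\ref{thm-cg} therefore give the following.

\begin{corollary}
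For every cotorsion-free commutative ring $R\neq0$, the category of graphs embeds
almost fully into the category of $R$-modules.
\end{corollary}

\subsection{Modules with four distinguished submodules}

\begin{theorem}[G\"obel and May \cite{GM}; see also \cite{GT}]
Every algebra over a commutative ring $R\neq0$ is isomorphic to the endomorphism
algebra of an $R_4$-module.
\end{theorem}

Together with Theorem~\ref{thm-modules} this yields our last statement.

\begin{corollary}
For every commutative ring $R\neq0$, and in particular for every field, the
category of graphs embeds almost fully into the category of $R_4$-modules.
\end{corollary}

\end{document}
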